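\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}

\title{The smallest lift of an element of $\mathrm{SL}_n(\mathbb{Z}/q\mathbb{Z})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F06; Secondary: 11H06, 11L05, 20H05}
\keywords{Arithmetic groups, strong approximation, big holes, power residues}

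\begin{document}

\begin{abstract}
For $n\ge3$, we determine the norm of the smallest lift to $\SL_n(\Z)$ of every element of $\SL_n(\Z/q\Z)$, up to an error $O(q^{2-\delta})$. In particular, there is always a lift of norm at most $(1+o(1))q^2/(2n-2)$, and the constant is best possible.

For all $n\ge2$ and all $q$, we find an element with no lift of norm less than $q^2\exp(-C\sqrt{\log q})$. For $n\ge3$, we show that this bound is optimal apart from the value of $C$. These results sharpen both the upper and the lower bound of Kamber and Varj\'u.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $n\ge2$, and let $q$ be a large integer. Every $x\in\SL_n(\Z/q\Z)$ is the reduction of a matrix in $\SL_n(\Z)$, and we ask how large this matrix has to be. Writing $\n{\cdot}$ for the operator norm, we put
\[
\ell(x)=\min\{\n\gamma:\gamma\in\SL_n(\Z),\ \gamma\equiv x\bmod q\},\qquad D_n(q)=\max_x\ell(x).
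\]

A typical element has $\ell(x)=q^{1+1/n+o(1)}$. This is due to Sarnak \cite{Sa} for $n=2$, and to Assing--Blomer \cite{AB} and Jana--Kamber \cite{JK} for general $n$ and square-free $q$. Some elements need much larger lifts, and the best published bounds for the worst case are the following.

\begin{theorem}[Kamber--Varj\'u \cite{KV}]\label{thm:KV}
For every $\epsilon>0$, we have $q^{2-\epsilon}\ll_\epsilon D_n(q)\ll q^2\log q$.
\end{theorem}

We improve both sides. For $n\ge3$, we remove the logarithm and find the optimal constant.

\begin{theorem}\label{thm:upper}
Let $n\ge3$. There is $\delta=\delta(n)>0$ such that for every $q$,
\[
D_n(q)\le\frac{q^2}{2n-2}+O(q^{2-\delta}).
\]
Moreover, $\limsup_{q\to\infty}D_n(q)/q^2=1/(2n-2)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\ge2$. There is $C=C(n)$ such that for every $q$,
\[
D_n(q)\ge q^2\exp(-C\sqrt{\log q}).
\]
If $q\ge100$ is a prime power, then $D_n(q)\ge q^2(\log q)^{-C\log\log\log q}$.
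\end{theorem}

We will also see that $D_n(q)\gg q^2/p$ for every prime $p\mid q$. It is therefore tempting to guess that $D_n(q)$ always has order $q^2$. This is false, and Theorem~\ref{thm:lower} gives the true minimal order.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$. There is $c=c(n)>0$ such that for infinitely many $q$,
\[
D_n(q)\le q^2\exp(-c\sqrt{\log q}).
\]
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:sharp} are deduced from a formula that is valid for each individual $x$. Consider the lattice
\[
\cM(x)=\{M\in M_n(\Z):M\equiv\lambda x^{-1}\bmod q\text{ for some }\lambda\in\Z\}.
\]
For $M\in\cM(x)$, the residue of $\tr(M\gamma)$ modulo $q^2$ is the same for all lifts $\gamma$ of $x$. We denote by $t_x(M)$ its representative in $(-q^2/2,q^2/2]$. Let $\sigma(M)$ be the sum of the $n-1$ largest singular values of $M$, and set
\[
\ell_0(x)=\max_{0\ne M\in\cM(x)}\frac{|t_x(M)|}{\sigma(M)}.
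\]

\begin{theorem}\label{thm:formula}
Let $n\ge3$. There is $\delta=\delta(n)>0$ such that for every $q$ and every $x\in\SL_n(\Z/q\Z)$,
\[
\ell_0(x)-1\le\ell(x)\le\ell_0(x)+O(q^{2-\delta}).
\]
\end{theorem}

We add some context. The problem goes back to Sarnak \cite{Sa}, who proved $D_2(q)\ll q^2\log^3q$. He also used a congruence for the trace modulo $q^2$ to show that $D_2(q)\gg q^2$ when $q$ is a power of $2$. The lower bound in Theorem~\ref{thm:KV} comes from the same kind of congruence, with $x$ and $M$ diagonal. Theorem~\ref{thm:formula} says that these congruences account for all the holes of size close to $q^2$. Spectral methods apply to far more general groups, but they give larger exponents \cite{GN}.

The case $n=2$ is not settled here. We do not improve the upper bound in Theorem~\ref{thm:KV} in that case, and we do not know whether $D_2(q)\ll q^2$. We do show, in Section~\ref{sec:sharp}, that $\ell_0$ cannot give a uniform bound better than Theorem~\ref{thm:lower} for $n=2$ either, apart from the value of $C$.

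\subsection{Proof outlines}

For Theorem~\ref{thm:lower}, we follow \cite{KV} in looking for a small residue with a large $n$-th root, and in searching among the products of a few given roots. We replace their analysis of Bohr sets with a determinant argument, reminiscent of the use of Hankel determinants in the theory of Pisot numbers. If all the products were small, they would define a non-degenerate bilinear form on a number field whose determinant is too small for its denominator.

For Theorem~\ref{thm:formula}, we lift the first $n-1$ rows and then complete the matrix, as in \cite{Sa,KV}. The last row is determined modulo $q\Gamma$, where $\Gamma$ is the lattice spanned by the other rows. In those works, the first rows are chosen as short as possible. We allow them to be long, and instead ask that $\Gamma$ have a basis of size $q^{1-\delta}$. When $\cM(x)$ has no short vector, such a $\Gamma$ is found by the geometry of numbers. When it has one, we take $\Gamma$ with a basis of size about $q$ and control the position of the last row in $(\Gamma\otimes\R)/q\Gamma$. Kloosterman sums let us prescribe $n-2$ of its coordinates, and $t_x(M)$ dictates the remaining one.

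For Theorem~\ref{thm:sharp}, we take $O(\log K)$ primes, with product $\exp(O(\log^2K))$, modulo which no integer up to $K$ is an $n$-th power except for the unavoidable ones. One or two further prime factors make all the roots of these exceptions small.

\subsection{Organisation of the paper}

Section~\ref{sec:obstruction} collects the basic properties of $\ell_0$ and deduces Theorem~\ref{thm:upper} from Theorem~\ref{thm:formula}. Theorems~\ref{thm:lower}, \ref{thm:formula} and~\ref{thm:sharp} are proved in Sections~\ref{sec:roots}, \ref{sec:lifts} and~\ref{sec:sharp}, respectively.

\subsection{Notation}

Implied constants may depend on $n$. We write $\fr y$ for the distance from $y$ to $\Z$, $e(y)=e^{2\pi iy}$, and $\omega(q)$ for the number of primes dividing $q$. In a fraction $\bar a/b$, the bar denotes an inverse modulo $b$. An integer vector is \emph{primitive} if its entries are coprime. A matrix in $M_{n-1,n}(\Z)$ is \emph{primitive} if it has rank $n-1$ modulo every prime.

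\section{Computing the Obstruction}\label{sec:obstruction}

The next lemma contains the first inequality of Theorem~\ref{thm:formula}.

\begin{lemma}\label{lem:basic}
Let $n\ge2$, $x\in\SL_n(\Z/q\Z)$ and $0\ne M\in\cM(x)$.
\begin{enumerate}
\item $\tr(M\gamma)$ is the same for all lifts $\gamma\in\SL_n(\Z/q^2\Z)$ of $x$.
\item $\ell(x)\ge|t_x(M)|/\sigma(M)-1$.
\item Either $q\mid M$ or $\det M\ne0$. In particular, $\sigma(M)\ge\min(q,n-1)$.
\item If $\gcd(q,n\det M)=1$, there is $\beta$ such that $t_x(M)\equiv n\beta$ and $\beta^n\equiv\det M$ modulo $q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M\gamma=\lambda I+qZ$. Any other lift is $\gamma(I+qY)$ with $\tr Y\equiv0\bmod q$, and $q\tr(M\gamma Y)\equiv q\lambda\tr Y\equiv0\bmod q^2$. This proves (1).

The smallest singular value of $\gamma\in\SL_n(\Z)$ is at most $1$. Von Neumann's trace inequality then gives $|\tr(M\gamma)|\le\sigma(M)(\n\gamma+1)$, which implies (2).

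Let $g=\gcd(\lambda,q)$. Then $M/g$ is integral and invertible modulo $q/g$, so $g=q$ or $\det M\ne0$. In the latter case, the $n-1$ largest singular values have product at least $1$, and hence sum at least $n-1$. This proves (3).

For (4), note that $\det M\equiv\lambda^n+q\lambda^{n-1}\tr Z\bmod q^2$, and take $\beta=\lambda+qn^{-1}\tr Z$.
\end{proof}

We need two examples. The first is from \cite{KV}, and the second is a variant of the one in \cite{Sa}.

\begin{lemma}\label{lem:examples}
Let $n\ge2$.
\begin{enumerate}
\item If $\beta$ is coprime to $q$ and $\beta^n\equiv\alpha\bmod q^2$ with $\alpha\in\Z_{>0}$, then
\[
D_n(q)\ge\frac{q^2\fr{n\beta/q^2}}{\alpha+n-2}-1.
\]
\item If $p$ is a prime factor of $q$, then $D_n(q)\gg q^2/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $M=\diag(\alpha,1,\ldots,1)$ and $x=\beta M^{-1}$. For (2), put $q'=q/p$ and $j=\lfloor p/2\rfloor$, and let $x$ be the reduction of
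\[
\begin{pmatrix}1+jq'^2&jq'\\q'&1\end{pmatrix}\oplus I_{n-2}\in\SL_n(\Z).
\]
Then $pI\in\cM(x)$ and $t_x(pI)\equiv pn+jq^2/p$, so $|t_x(pI)|\ge q^2/3-nq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Theorem~\ref{thm:formula}]
The upper bound follows from Lemma~\ref{lem:basic}(3).

Let $p\equiv1\bmod n$ be a large prime, and let $\zeta\ne1$ be an $n$-th root of unity modulo $p^2$. Choose $y\equiv n(\zeta-1)\bmod p$ with $|y-p^2/2|\le p$. Then $n(\zeta-1)\equiv ys^2\bmod p^2$ for some positive integer $s$ coprime to $p$. Put $q=ps$, and let $\beta\equiv\zeta\bmod p^2$ and $\beta\equiv1\bmod s^2$. We have $\beta^n\equiv1\bmod q^2$ and $n(\beta-1)/q^2\equiv y/p^2\bmod1$. Lemma~\ref{lem:examples}(1) gives $D_n(q)/q^2\ge1/(2n-2)-O(1/p)$.
\end{proof}

\section{Producing Large Roots}\label{sec:roots}

We derive Theorem~\ref{thm:lower} from the following lemma, which is proved in Section~\ref{sec:det}. We abbreviate $\beta^a=\beta_1^{a_1}\cdots\beta_m^{a_m}$.

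\begin{lemma}\label{lem:det}
Let $\alpha_1,\ldots,\alpha_m$ be positive integers such that
\[
F=\Q[X_1,\ldots,X_m]/(X_1^n-\alpha_1,\ldots,X_m^n-\alpha_m)
\]
is a field. Suppose that $\beta_i^n\equiv\alpha_i\bmod Q$ for each $i$, and let $\theta\in Q^{-1}\Z\setminus\Z$. Then there is $a\in\{0,\ldots,n-1\}^m$ with
\[
\fr{\theta\beta^a}\ge\frac{Q^{-1/n^m}}{n^m\alpha_1\cdots\alpha_m}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $q$ is large and, by Lemma~\ref{lem:examples}(2), that it is coprime to $n$. Let $k_0$ be the number of primes $p\mid q$ with $\gcd(p-1,n)>1$, and put $k=\max(k_0,1)$. The $n$-th powers have index at most $n^k$ in $(\Z/q^2\Z)^\times$.

Let $m\ge1$. Among the first $2mn^k+\omega(nq)$ primes, there are distinct $p_1,\ldots,p_{2m}$ that do not divide $nq$ and lie in one coset of the $n$-th powers. As in \cite{KV}, we put $\alpha_i=p_ip_{m+i}^{n-1}$, so that $\alpha_i\equiv\beta_i^n\bmod q^2$ for some $\beta_i$. The prime $p_i$ is unramified in $\Q(\alpha_1^{1/n},\ldots,\alpha_{i-1}^{1/n})$, so Eisenstein's criterion shows inductively that $F$ is a field. The product $\Pi=\alpha_1\cdots\alpha_m$ satisfies $\log\Pi\ll mk+m\log(2m\omega(q))$.

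If $k_0=0$, take $Q=q^2$ and $\theta=n/q^2$. Otherwise, consider the exact prime power divisors of $q^2$ at the $k_0$ primes above, and let $Q$ be the smallest. Choose an $n$-th root of unity $\zeta\ne1$ modulo $q^2$ with $\zeta\equiv1\bmod q^2/Q$, and take $\theta=n(\zeta-1)/q^2$. In both cases $\theta\in Q^{-1}\Z\setminus\Z$ and $Q\le q^{2/k}$.

Let $a$ be given by Lemma~\ref{lem:det}. Taking $\beta=\beta^a$ or $\beta=\zeta\beta^a$, we get $\fr{n\beta/q^2}\ge\fr{\theta\beta^a}/2$, and $\beta^n$ is congruent to a positive integer at most $\Pi^n$. Since $D_n(q)\ge1$, Lemma~\ref{lem:examples}(1) gives
\begin{equation}\label{eq:general}
\log\frac{q^2}{D_n(q)}\le C\Big(mk+m\log(2m\omega(q))+\frac{\log q}{kn^m}\Big).
\end{equation}

For a prime power, we have $k=\omega(q)=1$, and we choose $n^m\asymp\log q$. For general $q$, Lemma~\ref{lem:examples}(2) lets us assume that all prime factors exceed $\exp(\sqrt{\log q})$. Then $k\le\omega(q)\le\sqrt{\log q}$, and we can choose $m\ge1$ with $kn^m\asymp\sqrt{\log q}$. Each term in \eqref{eq:general} is then $O(\sqrt{\log q})$.
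\end{proof}

\subsection{A determinant}\label{sec:det}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
The $d=n^m$ monomials $X^a$ with $0\le a_i<n$ form a basis of $F$. Define a linear map $\phi\colon F\to\Q$ by letting $\phi(X^a)$ be the representative of $\theta\beta^a\bmod1$ in $(-1/2,1/2]$. Since $\phi(1)\ne0$ and $F$ is a field, the matrix $H=(\phi(X^aX^b))_{a,b}$ is non-singular.

Each product $X^aX^b$ is a basis monomial multiplied by a divisor of $\Pi=\alpha_1\cdots\alpha_m$, and the same relation holds for the $\beta_i$ modulo $Q$. Therefore,
\[
|H_{a,b}|\le\Pi\max_c\fr{\theta\beta^c},\qquad H_{a,b}\equiv\theta\beta^a\beta^b\mod1.
\]
Thus $H$ is an integer matrix plus $\theta$ times an integer matrix of rank one, and $\det H\in\Z+\theta\Z\subset Q^{-1}\Z$. We conclude that
\[
Q^{-1}\le|\det H|\le\big(d\,\Pi\max_c\fr{\theta\beta^c}\big)^d.\qedhere
\]
\end{proof}

\section{Constructing Optimal Lifts}\label{sec:lifts}

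We now assume $n\ge3$ and prove the upper bound in Theorem~\ref{thm:formula}. The proof is by contradiction, so we work with a sequence of pairs $(q,x)$ in which $q\to\infty$. All objects depend on the term of the sequence, and we freely pass to subsequences.

A number, vector or matrix is \emph{small} if its norm is at most $q^{o(1)}$. Sums, products and minors of small objects are small. A sublattice of $\Z^d$ cut out by linear equations with small integer coefficients has a small basis, and this extends to a small basis of $\Z^d$.

\begin{prop}\label{prop:generic}
Suppose that $\cM(x)$ has no non-zero element of norm less than $q^c$, where $c>0$ is fixed. Then there is $c'>0$ such that $\ell(x)\le q^{2-c'}$ along a subsequence.
\end{prop}

\begin{prop}\label{prop:special}
Suppose that a shortest non-zero element $M$ of $\cM(x)$ is small. Then for every small $K\ge1$,
\[
\ell(x)\le|t_x(M)|/\sigma(M)+O(q^2/K).
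\]
\end{prop}

The first proposition is proved in Section~\ref{sec:generic}, and the second in Sections~\ref{sec:coordinates} and~\ref{sec:last row}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
If the upper bound fails for every $\delta>0$, there is a sequence with $\ell(x)\ge\ell_0(x)+q^2/K_0$, where $K_0\ge1$ is small. Along a subsequence, one of the two propositions applies. Both give a contradiction, the second with $K=K_0\log q$.
\end{proof}

We will use the following observation from \cite{Sa,KV}.

\begin{lemma}\label{lem:complete}
Let $A$ be a primitive lift of the first $n-1$ rows of $x$, and let $\Gamma$ be its row lattice. The rows that complete $A$ to a lift of $x$ form a coset of $q\Gamma$, at distance at most $1$ from $\Gamma\otimes\R$.
\end{lemma}

\begin{proof}
The rows that give determinant $1$ form a coset of $\Gamma$, at distance $1/\operatorname{covol}(\Gamma)\le1$ from $\Gamma\otimes\R$. By Cramer's rule, each of them differs modulo $q$ from the last row of $x$ by a unique combination of the rows of $A$.
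\end{proof}

\subsection{Sieving for primitive vectors}

Put $T_0=\exp(\log q/\sqrt{\log\log q})$, which is small.

\begin{lemma}\label{lem:legendre}
Let $1\le N\le q^{O(1)}$. For each prime $p\mid N$, forbid at most two residue classes modulo $p$, but not all of them. Then at least three integers in $[1,T_0]$ are not forbidden.
\end{lemma}

\begin{proof}
By inclusion-exclusion, their number is at least $3^{-\omega(N)}\lfloor T_0\rfloor-3^{\omega(N)}$, and $\omega(N)\ll\log q/\log\log q$.
\end{proof}

\begin{lemma}\label{lem:sieve}
Let $f_1,f_2$ be vector-valued affine maps on $\Z^d$ with integer coefficients of size $q^{O(1)}$, whose linear parts have rank at least $2$. Suppose that for every prime $p$, there is a point at which both are non-zero modulo $p$. Then there is $z\in\Z^d$ with $|z|\ll T_0$ such that $f_1(z)$ and $f_2(z)$ are primitive.
\end{lemma}

By translation, we can also find such a $z$ within $O(T_0)$ of any given point of $\R^d$ of size $q^{O(1)}$.

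\begin{proof}
After a bounded change of basis, the coefficient $b_i$ of $z_d$ in $f_i$ is a non-zero vector for $i=1,2$. Let $N_0=2\gcd(b_1)\gcd(b_2)$, where $\gcd$ is taken over the entries. We fix $z_1,\ldots,z_{d-1}\in[1,T_0]$ one at a time, keeping two properties of the remaining slice:
\begin{enumerate}
\item for each $p\mid N_0$, it has a point where $f_1,f_2\not\equiv0\bmod p$;
\item neither $f_1\wedge b_1$ nor $f_2\wedge b_2$ vanishes identically on it.
\end{enumerate}
At each step, (2) excludes at most two integers. Property (1) does not exclude all classes modulo $p$, and it excludes at most two. Indeed, for odd $p$, an excluded slice lies in the zero set of a single $f_i$, and this happens at most once for each $i$. So Lemma~\ref{lem:legendre} applies.

We are left with $f_i=a_i+z_db_i$, where $a_i\wedge b_i\ne0$. For $p\nmid N_0$, each $f_i$ has at most one zero modulo $p$, and none unless $p\mid a_i\wedge b_i$. We conclude by Lemma~\ref{lem:legendre} with $N=N_0\gcd(a_1\wedge b_1)\gcd(a_2\wedge b_2)$.
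\end{proof}

\begin{lemma}\label{lem:primitive}
Let $B\in M_{n-1,n}(\Z)$ have rank $n-1$ modulo each $p\mid q$, and suppose that its first row $v$ is primitive. Let $y_1,\ldots,y_d$ generate either $q\Z^n$ or $\Z v+q\Z^n$. Assume that all these data have size $q^{O(1)}$. Then $B$ can be made primitive by adding to each row after the first a combination of the $y_j$ with integer coefficients $O(T_0)$.
\end{lemma}

\begin{proof}
For $i=2,\ldots,n-1$ in turn, apply Lemma~\ref{lem:sieve} with both maps equal to
\[
z\mapsto B_1\wedge\cdots\wedge B_{i-1}\wedge\Big(B_i+\sum z_jy_j\Big).
\]
The linear part has rank $n-i+1\ge2$. Modulo $p\mid q$, the map never vanishes. Modulo $p\nmid q$, the last factor takes every value.
\end{proof}

\subsection{Lifting generic elements}\label{sec:generic}

We assume the hypothesis of Proposition~\ref{prop:generic}. Let $w$ be either zero or a small primitive column. A \emph{relation modulo $w$} is a pair $(m,s)$ of small integer columns such that $xm\equiv s+\lambda w\bmod q$ for some $\lambda\in\Z$. We say that $w$ is \emph{free} if there is no relation with $s=0$ and $m\ne0$. Note that $0$ is free. Let $V(w)\subset\Q^n$ be the span of the columns $m$ that occur in relations. We consider two lattices of pairs of integer rows:
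\begin{align*}
\Lambda(w)&=\{(u,v):uw=0,\ v\equiv ux\bmod q\},\\
\Lambda_0(w)&=\{(u,v)\in\Lambda(w):vm=us\text{ for all relations }(m,s)\text{ modulo }w\}.
\end{align*}

These notions are well defined along a subsequence, as we now explain. If $w=0$, put $A=x$. Otherwise, we multiply $x$ and $w$ on the left by a small element of $\SL_n(\Z)$ to make $w=e_n$. We then let $A$ consist of the first $n-1$ rows of $x$, and drop the last coordinates of $u$ and $s$. In both cases,
\[
\Lambda(w)=\{(u,v):v\equiv uA\bmod q\},\qquad q\Lambda(w)^*=\{(-s,m):Am\equiv s\bmod q\}.
\]
Along a subsequence, the first $k$ successive minima of $q\Lambda(w)^*$ are small and the others are at least $q^\eta$, for some fixed $k$ and $\eta>0$. The relations are then spanned over $\Q$ by independent relations $(m_1,s_1),\ldots,(m_k,s_k)$.

A linear dependence among small vectors can be taken with small coefficients. Hence the $m_j$ are independent, and $k=\dim V(w)$. For the same reason, $w$ is free if and only if the $s_j$ are independent. In that case $\Lambda_0(w)\otimes\R$ projects onto both the $u$-space and the $v$-space, and $k\le n-1$ if $w\ne0$.

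By Mahler's transference theorem \cite[Chapter VIII]{Ca}, all but the last $k$ successive minima of $\Lambda(w)$ are $O(q^{1-\eta})$. For a vector $(u,v)$ of this length, $vm_j-us_j$ is a multiple of $q$ of size $o(q)$, so it vanishes. Therefore,
\begin{equation}\label{eq:short}
\Lambda_0(w)\text{ has a basis of vectors of length }O(q^{1-\eta}).
\end{equation}

\begin{lemma}\label{lem:w}
There is a free $w\ne0$ such that for every prime $p$, some $(u,v)\in\Lambda_0(w)$ has $u\not\equiv0$ and $v\not\equiv0$ modulo $p$.
\end{lemma}

\begin{proof}
The condition at $p$ holds whenever $\Lambda_0(w)$ has rank at least $n+1$, also for $w=0$. Indeed, $\Lambda_0(w)$ is a primitive sublattice of $\Lambda(w)$, each of the conditions $u\equiv0$ and $v\equiv0$ defines a subspace of $\Lambda(w)/p\Lambda(w)$ of dimension at most $n$, and a vector space is not the union of two proper subspaces.

Next, among any $n+1$ bounded primitive columns $w_0,\ldots,w_n$ in general position, one is free. Suppose not. Then $m_i\equiv\lambda_ix^{-1}w_i\bmod q$ with small $m_i\ne0$. After multiplying the pairs $(m_i,w_i)$ by bounded non-zero integers, we have $w_0=w_1+\cdots+w_n$. Form the matrices $W=(w_1,\ldots,w_n)$ and $N=(m_1,\ldots,m_n)$. Each $\gcd(\lambda_i,q)$ divides $m_i$ and so is small. Hence $\det N\equiv\lambda_1\cdots\lambda_n\det W\not\equiv0\bmod q$. Put $c=\adj(N)m_0\ne0$. Multiplying $Nc=\det(N)m_0$ by $\adj(W)x$ gives
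\[
\det(W)\lambda_ic_i\equiv\det(W)\det(N)\lambda_0\mod q\qquad(1\le i\le n).
\]
Thus $\det(W)N\diag(c)\adj(W)$ is a small non-zero element of $\cM(x)$, contrary to our hypothesis.

It follows that there are three independent free columns $w_1,w_2,w_3$. If $\dim V(w_i)\le n-2$ for some $i$, then $\Lambda_0(w_i)$ has rank at least $n+1$, and we are done. So suppose that all three spaces have dimension $n-1$.

We claim that $\dim V(0)=n-1$. If $xm\equiv s+\lambda w_1\equiv s'+\lambda'w_2$ with $s,s'$ small, then a small non-zero multiple of $\lambda$ is congruent to a small number. Hence $V(w_1)\cap V(w_2)=V(0)$, and the claim follows if $V(w_1)=V(w_2)$. Otherwise, these two spaces span $\Q^n$. Take a bounded row $u$ with $uw_1=uw_2=0\ne uw_3$. Then $uxm$ is congruent to a small number for $n$ independent small columns $m$, so a small non-zero multiple of $ux$ is congruent to a small row. Applying $u$ to a relation $xm\equiv s+\lambda w_3$, we find again that a small non-zero multiple of $\lambda$ is congruent to a small number. Thus $V(w_3)=V(0)$, and the claim is proved.

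Let $(m_j,s_j)$, $1\le j\le n-1$, span the relations modulo $0$, and let $S$ be the hyperplane spanned by the $s_j$. The lattice $\Lambda_0(0)$ has rank $n+1$. Its projection to the $u$-space contains $N_1\Z^n$, where $N_1$ is a non-zero maximal minor of $(m_1,\ldots,m_{n-1})$. So it has a basis of size $q^{O(1)}$ whose $u$-components are small. Lemma~\ref{lem:sieve}, centred at a suitable point, gives $(u_0,v_0)\in\Lambda_0(0)$ with both components primitive, $u_0$ small and $u_0s_1\ne0$. Choose a small primitive $w\notin S$ with $u_0w=0$.

This $w$ is free. Indeed, let $xm\equiv\lambda w$ with $m$ small, and put
\[
D=\det(s_1,\ldots,s_{n-1},w)\ne0,\qquad D'=\det(m_1,\ldots,m_{n-1},m).
\]
Then $\lambda D\equiv D'\bmod q$, so $(Dm,D'w)$ is a relation modulo $0$. As $w\notin S$, we get $D'=0$, and hence $m=0$.

Consequently, $V(w)=V(0)$, and the relations modulo $w$ are spanned by the $(m_j,s_j)$ and $(0,w)$. Therefore $(u_0,v_0)\in\Lambda_0(w)$, and this pair serves for every $p$.
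\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Take $w$ from Lemma~\ref{lem:w}. Multiplying $x$ by a small element of $\SL_n(\Z)$ changes $\ell(x)$ by a factor $q^{o(1)}$, so we may assume that $w=e_n$. With $A$ and $\eta$ as above, put
\[
U=q^{1-\eta/2},\qquad K=q^{\eta/(4n)},\qquad J=q^{3\eta/4}.
\]

The real row $v^*=U(1,(4K)^{-1},\ldots,(4K)^{1-n})$ satisfies $|v^*m|\gg UK^{1-n}$ for all $m\in\Z^n$ with $0<|m|\le K$. Since the $s_j$ are small and independent, there is $u^*$ with $(u^*,v^*)\in\Lambda_0(w)\otimes\R$ and $|u^*|\le Uq^{o(1)}$. By \eqref{eq:short} and Lemma~\ref{lem:sieve}, there is $(u,v)\in\Lambda_0(w)$ within $q^{1-\eta+o(1)}$ of $(u^*,v^*)$, with $u$ and $v$ primitive. Then $|u|\le Uq^{o(1)}$, $|v|\le2U$, and
\begin{equation}\label{eq:diophantine}
q/J\le|vm|\le q/2\qquad\text{for }0<|m|\le K.
\end{equation}

Consider the lattice
\[
\Omega=\{(j/J,Ky/q):j\in\Z,\ y\in\Z^n,\ y\equiv jv\bmod q\}.
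\]
Its dual consists of the vectors $(Js/q,m/K)$ with $s\equiv-vm\bmod q$. By \eqref{eq:diophantine}, the non-zero ones have length at least $1$. Hence $\Omega$ has a bounded basis, by transference.

The lattice $u^\perp\subset\Z^{n-1}$ has a basis of size $O(|u|)$, so there is $g\in\SL_{n-1}(\Z)$ with first row $u$ and $\n{g^{-1}}\ll|u|$. The first row of $gA$ is congruent to $v$. We lift the other rows, reduce them using the basis of $\Omega$, and apply Lemma~\ref{lem:primitive} with the $y$-components of this basis. The result is a primitive matrix with rows $v,B_2,\ldots,B_{n-1}$, where
\[
B_i\equiv(gA)_i+j_iv\bmod q,\qquad|B_i|\le q^{1+o(1)}/K,\qquad|j_i|\le Jq^{o(1)}.
\]

Now multiply the matrix with rows $v,B_2-j_2v,\ldots,B_{n-1}-j_{n-1}v$ on the left by $g^{-1}$. We obtain a primitive lift of $A$ of norm at most
\[
Uq^{o(1)}(JU+q)\le q^{2-\eta/4+o(1)}.
\]
Its row lattice has the basis $v,B_2,\ldots,B_{n-1}$. By Lemma~\ref{lem:complete}, we can complete it with a row of length at most $q^{2+o(1)}/K$.
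\end{proof}

\subsection{Choosing coordinates}\label{sec:coordinates}

We reduce Proposition~\ref{prop:special} to the following approximation statement.

\begin{lemma}\label{lem:approx}
Let $M\in\cM(x)$ be small. Suppose that the first row of $x$ has a lift $v=(v_1,v_2,0,\ldots,0)$ with $|v|\le q^{1+o(1)}$ and $vMe_n=q$. Let $G\in M_n(\R)$ satisfy $\n G\le q^{2+o(1)}$ and $\tr(MG)=t_x(M)$. Suppose that there are subspaces
\[
0=F_0\subset F_1=\R v\subset F_2\subset\cdots\subset F_{n-1},\qquad\dim F_i=i,
\]
such that the $i$-th row of $G$ lies in $F_{i-1}$ for every $i$. Then for every small $K\ge1$, there is a lift $\gamma$ of $x$ with $\n{\gamma-G}\le q^2/K$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
We may assume that $K\to\infty$. By Lemma~\ref{lem:basic}(3), $\det M\ne0$. Let $\sigma_1\ge\cdots\ge\sigma_n$ be the singular values of $M$. Choose orthonormal rows $\xi_1,\ldots,\xi_n$ and orthonormal rows $\rho_1,\ldots,\rho_{n-1}$ with $M\xi_{i+1}^T=\sigma_i\rho_i^T$ for $1\le i\le n-1$. We will approximate a multiple of $\sum\xi_{i+1}^T\rho_i$.

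Let $\gamma_0\in\SL_n(\Z)$ be any lift of $x$, and write $\gamma_0M=\beta I+qZ$ with $0\le\beta<q$. If a prime $p$ divides $M$, then $Z$ is not scalar modulo $p$. Indeed, $Z=\zeta I+pZ'$ would imply $p\mid\beta+q\zeta$ and $M/p\in\cM(x)$. So for each $p\mid\det M$, there is a non-zero column $w$ modulo $p$ such that either $Mw\not\equiv0$, or $Zw$ is not a multiple of $w$.

By the Chinese remainder theorem and Lemma~\ref{lem:sieve}, we can choose a small primitive $w$ that satisfies these conditions, and whose direction is within $K^{-1}\n M^{-n}$ of $\xi_n^T$. As $\sigma_{n-1}\ge\n M^{1-n}$, the direction of $Mw$ is within $O(1/K)$ of $\rho_{n-1}^T$.

Let $g=\gcd(Mw)$, which divides $\det M$. By the choice of $w$, the map $u\mapsto uZw$ from the lattice $w^\perp$ to $\Z/g\Z$ is onto. Lemma~\ref{lem:sieve} gives a small primitive $u\in w^\perp$ with $uZw\equiv1\bmod g$, whose direction is within $O(1/K)$ of $\xi_1$.

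For $v=u\gamma_0+qy$, we have $vMw=q(uZw+yMw)$. Hence the lifts $v$ of $ux$ with $vMw=q$ form a non-empty coset of $q(Mw)^\perp$. Since $n\ge3$, we have $\rho_1\perp\rho_{n-1}$. We can therefore choose such a $v$ with $|v|\le q^{1+o(1)}$ and with direction within $O(1/K)$ of $\rho_1$.

The integer row $u'=(vM-\beta u)/q$ is small, and $v$ lies in the span of the small rows $u\adj M$ and $u'\adj M$. So there is a small $g_2\in\SL_n(\Z)$ with $vg_2\in\Z^2\times\{0\}$.

We also approximate the directions $\xi_2,\ldots,\xi_{n-1}$ by small elements of $w^\perp$, and take a basis of $\Z^n$ adapted to the resulting flag. This gives a small $g_1\in\SL_n(\Z)$ with first row $u$ and $g_1w=e_n$, together with orthonormal rows $\xi_i'=\xi_i+O(1/K)$, such that the $i$-th row of $g_1$ lies in the span of $\xi_1',\ldots,\xi_i'$. Choose orthonormal $\rho_i'=\rho_i+O(1/K)$ with $\rho_1'=v/|v|$, and put
\[
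G=\lambda\sum_{i=1}^{n-1}(\xi_{i+1}')^T\rho_i'.
\]
Then $\n G=|\lambda|$ and $\tr(MG)=\lambda\sigma(M)(1+O(1/K))$. We choose $\lambda$ so that $\tr(MG)=t_x(M)$. This gives $\n G=|t_x(M)|/\sigma(M)+O(q^2/K)$.

The $i$-th row of $g_1G$ lies in the span of $\rho_1',\ldots,\rho_{i-1}'$. Thus Lemma~\ref{lem:approx} applies to $g_1xg_2$, $g_2^{-1}Mg_1^{-1}$, $vg_2$ and $g_1Gg_2$. Using it with $K\n{g_1^{-1}}\n{g_2^{-1}}$ in place of $K$, we find a lift of $x$ within $q^2/K$ of $G$.
\end{proof}

\subsection{Placing the last row}\label{sec:last row}

We first record an exponential sum estimate. Here $\tau$ is the divisor function.

\begin{lemma}\label{lem:kloosterman}
Let $\Delta\ge1$ and $\gcd(c,\Delta)=1$. For all $h,h'\in\Z$,
\[
\Bigg|\sum_{\substack{z\bmod\Delta\\ \gcd(c+qz,\Delta)=1}}e\bigg(\frac{hz\overline{(c+qz)}+h'z}{\Delta}\bigg)\Bigg|\le\tau(\Delta)^2\gcd(q,\Delta)\gcd(h,\Delta)^{1/2}\Delta^{1/2}.
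\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, we may assume that $\Delta=p^j$ and $1\le h\le p^j$. Let $q=p^iq'$ with $p\nmid q'$. If $i\ge j$, the bound is trivial. Otherwise, $y=c+qz$ runs through the units modulo $p^{i+j}$ that are congruent to $c$ modulo $p^i$. Up to a constant, the phase is $\overline{q'}(h'y-hc\bar y)/p^{i+j}$. Detecting the congruence with additive characters, we get an average of Kloosterman sums modulo $p^{i+j}$ with coefficients of absolute value $1$. Now apply the Weil bound $|S(a,b;N)|\le\tau(N)\gcd(a,b,N)^{1/2}N^{1/2}$, see \cite[Corollary 11.12]{IK}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
The row $v$ is primitive, because it is non-zero modulo each $p\mid q$ and $vMe_n=q$. Let $E$ be a small number that exceeds $T_0$, $\n M$, $|v|/q$ and $\n G/q^2$. Then $|v|\ge q/E$. Let $T\ge E^4$ be a small integer. We write $\approx$ for equality up to an error $E^{O(1)}q^2T^{-1/2}$. It suffices to find a lift $\gamma\approx G$, since we can then take $T$ to be about a large fixed power of $EK$. Put $d=n-2$.

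\emph{The first rows.} Choose orthonormal $\rho_1=v/|v|,\rho_2,\ldots,\rho_{n-1}$ adapted to the flag. Let $R^*$ have rows $v,qT\rho_2,\ldots,qT\rho_{n-1}$. Then $G=L^*R^*$, where $L^*_{ki}=0$ for $i\ge k$, and $|L^*_{ki}|\le Eq/T$ for $i\ge2$. Let $L\in\SL_{n-1}(\Z)$ be lower unipotent, with $L_{ki}=\lfloor L^*_{ki}\rfloor$ for $i<k$. Write $A$ for the first $n-1$ rows of $x$.

There is a primitive $R\equiv L^{-1}A\bmod q$ with first row $v$, such that $R=R^*+O(qT^{1/2})$ and the lower right $d\times d$ block $P$ of $R$ satisfies
\begin{equation}\label{eq:P}
\n{P^{-1}}\le1/q.
\end{equation}
To construct it, increase each singular value of the corresponding block of $R^*$ by $qT^{1/2}$, round to the required residue class, and apply Lemma~\ref{lem:primitive}. The rows of $LR$ are $\approx$ the first $n-1$ rows of $G$.

Put $\Delta=\det P$, so that $|\Delta|=q^{d+o(1)}$. The first two entries of $x^{-1}e_n$ are $\pm v_2\Delta$ and $\pm v_1\Delta$ modulo $q$. Hence $\gcd(q,\Delta)$ divides the first two entries of $Me_n$. These are not both zero, so $\gcd(q,\Delta)\le E$.

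\emph{A family of perturbations.} Complete $v$ to a positively oriented basis $v,v'$ of $\Z^2\times\{0\}$. Write $v'=\nu v+v''$ with $v''\perp v$, so that $|v''|=1/|v|$. We regard $z\in\Z^d$ as a column of length $n-1$ with first entry $0$, and set
\[
R(z)=R+qzv',\qquad A(z)=LR(z)-q[\nu Lz]v.
\]
Here $[\cdot]$ denotes a nearest integer column. The matrix $A(z)$ lifts $A$, and it is obtained from $R(z)$ by unipotent row operations. Moreover,
\[
A(z)-LR=q(\nu Lz-[\nu Lz])v+qLzv''.
\]
So $A(z)\approx LR$, provided that
\begin{equation}\label{eq:bohr}
|z|\ll Eq\quad\text{and}\quad|\nu Lz-[\nu Lz]|\ll E/T.
\end{equation}

Call $z$ \emph{admissible} if $R(z)$ is primitive. For admissible $z$, let $r(z)$ be a last row given by Lemma~\ref{lem:complete}, and let $b(z)$ consist of its last $d$ entries. As $r(z)$ ranges over all choices, $b(z)$ ranges over a coset of $q\Z^dP$. We study the point
\[
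\vartheta(z)=q^{-1}(b(z)-b(0))P^{-1}\in\R^d/\Z^d.
\]

We use the basis $v,v',e_3,\ldots,e_n$. Let $c+qz$ be the column of $v'$-coefficients of the rows of $R(z)$ after the first, and let $a(z)$ be the $v'$-coefficient of $r(z)$. The determinant condition reads
\begin{equation}\label{eq:det}
a(z)\Delta-b(z)\adj(P)(c+qz)=(-1)^d.
\end{equation}
Since $R$ is primitive, $c$ generates $\Z^d/P\Z^d$. Thus $P$ has Smith form $\diag(1,\ldots,1,\Delta)$. This gives homomorphisms $\iota$ on columns and $\iota'$ on rows, both onto $\Z/\Delta\Z$, such that $\ker\iota=P\Z^d$ and $y\adj(P)z\equiv\iota'(y)\iota(z)\bmod\Delta$.

The column $z$ is admissible exactly when $\iota(c)+q\iota(z)$ is a unit. By \eqref{eq:det}, $b_0=\iota'(b(0))$ is also a unit. We subtract the instances of \eqref{eq:det} for $z$ and $0$, divide by $q$, and reduce modulo $\Delta$. This yields
\begin{equation}\label{eq:phase}
\vartheta(z)h\equiv-\frac{b_0\,\iota(h)\,\iota(z)\,\overline{(\iota(c)+q\iota(z))}}{\Delta}\mod1\qquad(h\in\Z^d).
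\end{equation}

\emph{Equidistribution.} By the pigeon-hole principle, there is $S\subset\{1,\ldots,q\}^d$ with $|S|\ge(q/T)^d$, such that the points $\nu Ls\bmod\Z^d$ for $s\in S$ lie in a cube of side $1/T$. For each pair $s,s'\in S$, Lemma~\ref{lem:legendre} gives $1\le j\le T_0$ such that $j(s-s')$ is admissible, because each $p\mid\Delta$ forbids at most one class of $j$. Fix a value of $j$ that works for a proportion at least $1/T_0$ of the pairs.

Let $z=j(s-s')$, with $s,s'$ independent and uniform in $S$. Then \eqref{eq:bohr} always holds, and $z$ is admissible with probability at least $1/T_0$. By \eqref{eq:P}, the fibres of $\iota$ on $S$ have bounded size. So Parseval's identity gives
\[
\sum_\chi|\mathbb E\,\chi(\iota(z))|=\sum_\chi|\mathbb E\,\chi^j(\iota(s))|^2\ll j|\Delta|/|S|\le q^{o(1)},
\]
where $\chi$ runs over the characters of $\Z/\Delta\Z$.

For $h\ne0$, \eqref{eq:P} also shows that $\iota(h)$ has order at least $q/|h|$. In other words, $\gcd(\iota(h),\Delta)\le|\Delta||h|/q$. We expand the distribution of $\iota(z)$ in characters and use \eqref{eq:phase} and Lemma~\ref{lem:kloosterman} to obtain
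\[
\big|\mathbb E\big(e(\vartheta(z)h)\mid z\text{ is admissible}\big)\big|\le q^{-1/2+o(1)}|h|^{1/2},
\]
uniformly in $h\ne0$. By the Erd\H os--Tur\'an--Koksma inequality, the conditional distribution of $\vartheta(z)$ has discrepancy at most a fixed negative power of $q$. In particular, it meets every cube of side $T^{-2}$. So there is an admissible $z$ satisfying \eqref{eq:bohr}, and a choice of $r=r(z)$, such that
\begin{equation}\label{eq:target}
b(z)P^{-1}=(L^*_{n2},\ldots,L^*_{n,n-1})+O(q/T^2).
\end{equation}

\emph{The trace.} By Lemma~\ref{lem:complete}, $r=\sum_i\kappa_iR_i(z)+O(1)$ with real $\kappa_i$. Its last $d$ entries show that $(\kappa_2,\ldots,\kappa_{n-1})=b(z)P^{-1}+O(1)$. Modulo $\R v$, we have $R_i(z)=R_i^*+O(qT^{1/2}+E^2q)$. Together with \eqref{eq:target}, this shows that the lift $\gamma$ formed by $A(z)$ and $r$ satisfies
\[
\gamma\approx G+\kappa e_nv
\]
for some $\kappa\in\R$. Adding $qv$ to the last row produces another lift, and it increases $\tr(M\gamma)$ by $qvMe_n=q^2$. We may therefore assume that $\tr(M\gamma)=t_x(M)=\tr(MG)$. Then $\kappa q=\tr(M\kappa e_nv)\approx0$. Since $|v|\le Eq$, we conclude that $\gamma\approx G$.
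\end{proof}

\section{Making All Roots Small}\label{sec:sharp}

It remains to prove Theorem~\ref{thm:sharp}. Put $\cE=\{1\}$ if $8\nmid n$, and $\cE=\{1,2^{n/2}\}$ if $8\mid n$. We call an integer \emph{unavoidable} if it is of the form $\varepsilon a^n$ with $\varepsilon\in\cE$ and $a\in\Z$. By the rational case of the Grunwald--Wang theorem \cite{AR}, an integer that is an $n$-th power modulo all but finitely many primes is unavoidable.

\begin{prop}\label{prop:moduli}
Let $n\ge2$, and let $K$ be a large integer. There is $q>1$ with $\log q\ll\log^2K$ and with all prime factors greater than $K$, such that the following hold.
\begin{enumerate}
\item If $0<|\alpha|\le K$ and $\alpha$ is an $n$-th power modulo $q$, then $\alpha$ is unavoidable.
\item If $\beta^n$ is congruent modulo $q^2$ to an element of $\cE$, then $\fr{\beta/q^2}\ll K^{-3}\log K$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
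Take $q$ from the proposition. Let $x\in\SL_n(\Z/q\Z)$ and $0\ne M\in\cM(x)$. If $\n M>K^{1/n}$, then $|t_x(M)|/\sigma(M)\le q^2K^{-1/n}$. Otherwise, $0<|\det M|\le K$. By Lemma~\ref{lem:basic}(4) and item (1), we have $t_x(M)\equiv na\beta\bmod q^2$, where $|a|\le K$ and $\beta$ is as in item (2). Hence $|t_x(M)|\le q^2/K$. Therefore, for every $n\ge2$,
\[
\max_x\ell_0(x)\le q^2K^{-1/n}\le q^2\exp(-c\sqrt{\log q}).
\]
For $n\ge3$, we apply Theorem~\ref{thm:formula} and let $K\to\infty$.
\end{proof}

The proposition rests on two lemmata. The second is needed only when $8\mid n$.

\begin{lemma}\label{lem:exclude}
For large $K$, there is a square-free $q_1>1$ that satisfies item (1), has all prime factors greater than $K^{20n}$, and has $\log q_1\ll\log^2K$.
\end{lemma}

\begin{lemma}\label{lem:eight}
Suppose that $8\mid n$. Let $q_1$ be as above, and let $c$ be coprime to $q_1$. There are distinct primes $r,p\in(q_1,q_1^{O(1)}]$ with $rp\equiv c\bmod q_1^2$ and $\gcd(r-1,n)=\gcd(p-1,n)=2$, and there are square roots $\nu_r,\nu_p$ of $-2$ modulo $r^2$ and $p^2$, such that each coordinate of
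\begin{equation}\label{eq:Xi}
\Xi=\bigg(\frac{\overline{q_1^2p^2}}{r^2},\ \frac{\nu_r\overline{q_1^2p^2}}{r^2},\ \frac{\nu_p\overline{q_1^2r^2}}{p^2}\bigg)
\end{equation}
is within $K^{-3}$ of an integer.
\end{lemma}

From now on, we put $\epsilon=K^{-3}$ and $\psi(y)=\max(0,1-\fr y/\epsilon)$. The Fourier coefficients of $\psi$ are non-negative and sum to $1$, and they satisfy $\widehat\psi(0)=\epsilon$ and $\widehat\psi(h)\le1/(\epsilon h^2)$. We also use the standard Gauss sum estimates for an odd prime $p$:
\begin{equation}\label{eq:gauss}
\frac1{p(p-1)}\sum_{s\in(\Z/p^2\Z)^\times}e\Big(\frac{hs^2}{p^2}\Big)=
\begin{cases}0&\text{if }p\nmid h,\\O(p^{-1/2})&\text{if }p\,\|\,h,\\1&\text{if }p^2\mid h.\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:moduli}]
Our $q$ will be square-free. For $p\mid q$, let $\cB_p$ be the set of $\beta\in\Z/p^2\Z$ with $\beta^n\in\cE$, so that $|\cB_p|\le2n$. Put $\theta_p=\overline{(q/p)^2}/p^2$. For every integer $\beta$,
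\begin{equation}\label{eq:crt}
\beta/q^2\equiv\sum_{p\mid q}\beta\theta_p\mod1.
\end{equation}

Take $q_1$ from Lemma~\ref{lem:exclude}, and note that $\omega(q_1)\ll\log K$. Let $p\mid q_1$. By \eqref{eq:gauss}, the mean of $\prod_{\beta\in\cB_p}\psi(\beta s^2/p^2)$ over the units $s$ is at least $\epsilon^{2n}-O(p^{-1/2})>0$. It follows that there is a unit $c$ modulo $q_1^2$ with the following property. If $q=q_1q_2$ and $q_2\equiv c\bmod q_1^2$, then $\fr{\beta\theta_p}\le\epsilon$ for all $p\mid q_1$ and $\beta\in\cB_p$.

If $8\nmid n$, we use Linnik's theorem to find a prime $q_2=p_0\le q_1^{O(1)}$ with $p_0\equiv c\bmod q_1^2$ and $p_0\equiv-1\bmod nK$. Then $p_0>K$ and $\cB_{p_0}\subset\{\pm1\}$. If $8\mid n$, we take $q_2=rp_0$, where $r$ and $p_0=p$ are given by Lemma~\ref{lem:eight}. Then $\cB_r=\{\pm1,\pm\nu_r\}$ and $\cB_{p_0}=\{\pm1,\pm\nu_{p_0}\}$.

In both cases, $\fr{\beta\theta_p}\le\epsilon$ for all $p\mid q$ and $\beta\in\cB_p$, except possibly when $p=p_0$ and $\beta=\pm1$. But \eqref{eq:crt} with $\beta=1$ gives $\fr{\theta_{p_0}}\le q^{-2}+\omega(q)\epsilon$. Item (2) now follows from \eqref{eq:crt}.
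\end{proof}

\subsection{Excluding small \texorpdfstring{$n$}{n}-th powers}

\begin{proof}[Proof of Lemma~\ref{lem:exclude}]
Let $B$ be a large constant, and put $s=1+1/(B\log K)$. We choose a random prime $p>K^{20n}$ with probability proportional to $p^{-s}\log p$. The total weight is $(B+O(1))\log K$, and $\mathbb E\log p\ll B\log K$.

Let $0<|\alpha|\le K$, and suppose that $\alpha$ is not unavoidable. We claim that $\alpha$ fails to be an $n$-th power modulo $p$ with probability $\gg1$.

Suppose first that $\alpha$ is not an $n$-th power in $\Q(\zeta_n)$. The field $F=\Q(\zeta_n,\alpha^{1/n})$ has degree between $2\varphi(n)$ and $n^2$, and discriminant at most $K^{O(1)}$ in absolute value. In the Hadamard expansion of $-\zeta_F'/\zeta_F(s)$, the zeros contribute negatively, see \cite[Theorem 5.6]{IK}. Hence
\[
[F:\Q]\sum_{p\text{ splits completely}}\frac{\log p}{p^s}\le-\frac{\zeta_F'}{\zeta_F}(s)\le\frac1{s-1}+O(\log K).
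\]
The primes $p\equiv1\bmod n$ have total weight $(B/\varphi(n)+O(1))\log K$. Such a prime splits completely in $F$ if $\alpha$ is an $n$-th power modulo $p$. The claim follows if $B$ is large enough.

If $\alpha$ is an $n$-th power in $\Q(\zeta_n)$, then its valuation at each prime not dividing $n$ is a multiple of $n$. So $\alpha$ lies in one of finitely many classes modulo $\Q^{\times n}$. For each of these classes, the claim follows from the Grunwald--Wang and Chebotarev theorems.

Now take $C\log K$ independent samples, with $C$ large. With probability $1-o(1)$, every such $\alpha$ fails to be an $n$-th power modulo one of them. With probability at least $1/2$, the sum of their logarithms is $O(\log^2K)$. We let $q_1$ be the product of the distinct primes in an outcome with both properties.
\end{proof}

\subsection{Controlling the square roots of \texorpdfstring{$-2$}{-2}}

We parametrise the roots by values of a binary quadratic form and then use reciprocity, an idea that goes back to Hooley \cite{Ho}. If $\gcd(a,2b)=1$ and $p=a^2+2b^2$, where $p$ need not be prime, the identity
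\[
(a^3+6ab^2)^2+2(4b^3)^2=(a^2+2b^2)^2(a^2+8b^2)
\]
shows that $\nu_p=(a^3+6ab^2)(4b^3)^{-1}$ is a square root of $-2$ modulo $p^2$.

We use a theorem of Coleman \cite[Theorem 2.1]{Co}. It gives the expected asymptotic count for the prime ideals of an imaginary quadratic field that lie in a fixed ray class, have norm in $[N-N',N]$, and have argument in a sector of angle $\phi$, provided $N'>N^{19/24+\epsilon'}$ and $\phi>N^{-5/24+\epsilon'}$ for a fixed $\epsilon'>0$. We need only the following consequence. Fix a unit $p_*$ modulo $n$ that is represented by $a^2+2b^2$. Then for large $X$, the box
\[
\mathcal S=\{(a,b)\in\Z^2:X<a\le2X,\ Y<b\le2Y\},\qquad Y=X^{9/10},
\]
contains $\gg XY/\log X$ pairs for which $a^2+2b^2$ is a prime congruent to $p_*$ modulo $n$.

\begin{proof}[Proof of Lemma~\ref{lem:eight}]
We choose $p_*$ congruent to $3$ modulo $8$, and to $-1$ modulo each odd prime factor of $n$. Then $\gcd(p_*-1,n)=2$. Put $X=q_1^{C_1}$, where $C_1$ is a large constant. There is a set $\mathcal P\subset\mathcal S$ of $\gg XY/(q_1^2\log X)$ pairs as above, for which the primes $p=a^2+2b^2$ lie in a single class $c'$ modulo $q_1^2$.

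By Linnik's theorem, there is a set $\mathcal R$ of $q_1^4$ primes $r\in(q_1,q_1^{C_0}]$ with $r\equiv p_*\bmod n$ and $rc'\equiv c\bmod q_1^2$, where $C_0$ is independent of $C_1$. (To make them distinct and greater than $q_1$, prescribe also their residues modulo a prime of size about $q_1^5$.) Fix $\nu_r$ for each of them, and write $\Xi_r(a,b)$ for the point \eqref{eq:Xi}.

Suppose that no $r\in\mathcal R$ and $(a,b)\in\mathcal P$ satisfy the conclusion. Then $\psi\otimes\psi\otimes\psi$ vanishes at all the points $\Xi_r(a,b)$. Its Fourier expansion gives a non-zero $h\in\Z^3$, with entries bounded by $\epsilon^{-5}$, such that
\[
\Big|\sum_{(a,b)\in\mathcal P}\sum_{r\in\mathcal R}e(h\cdot\Xi_r(a,b))\Big|\gg\epsilon^3|\mathcal P||\mathcal R|.
\]
We apply Cauchy--Schwarz and extend the outer sum to $\mathcal S$. In doing so, we omit the terms with $\gcd(p,q_1r)>1$, and if $h_3\ne0$, also those with $\gcd(a,2b)>1$. As $\epsilon^6|\mathcal P|\gg XY/q_1^3$ and $|\mathcal R|=q_1^4$, the diagonal is negligible. So there are $r\ne r'$ with
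\begin{equation}\label{eq:correlation}
\Big|\sum_{(a,b)}e\big(h\cdot(\Xi_r(a,b)-\Xi_{r'}(a,b))\big)\Big|\gg XY/q_1^3,
\end{equation}
where the sum is over the pairs in $\mathcal S$ that are omitted for neither $r$ nor $r'$. Put $N=(q_1rr')^2$. We show that \eqref{eq:correlation} is impossible if $C_1$ is large.

If $h_3=0$, the summand has period $N$ in $a$ and $b$. We have $r\nmid h_1+h_2\nu_r$, because $0<h_1^2+2h_2^2<r$. Also, $a^2+2b^2$ takes each unit value modulo $r^2$ equally often. By \eqref{eq:gauss} and the Chinese remainder theorem, the sum over a full period vanishes. So the left side of \eqref{eq:correlation} is $O(NX)$, a contradiction.

If $h_3\ne0$, put $h'=h_3(r'^2-r^2)\ne0$. By reciprocity, the third coordinates contribute the phase
\[
\frac{h'(a^3+6ab^2)\overline{4Nb^3}}{p^2}\equiv-\frac{h'f(a)}{4Nb^3}+O\Big(\frac{|h'|}{XY^3}\Big)\mod1,\qquad f(a)=\frac{a^3+6ab^2}{(a^2+2b^2)^2},
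\]
where $f$ is evaluated modulo $4Nb^3$.

Fix $b$, and replace $a$ by $a+4Nbj$, averaged over $1\le j\le H=\lfloor X^{1/20}\rfloor$. This changes the whole sum by $O(NY^2H)$. The shift preserves the coprimality conditions and the first two coordinates of $\Xi_r$ and $\Xi_{r'}$. By Taylor expansion, the main term of the phase is a quadratic polynomial in $j$ modulo $1$. Since $f''(a)/2\equiv a^{-3}\bmod b$, its leading coefficient is $-4Nh'\bar a^3/b$. Weyl differencing bounds the squared absolute value of the sum over $j$ by a constant times
\[
H+\sum_{1\le l\le H}\min\Big(H,\fr{8Nh'l\,\bar a^3/b}^{-1}\Big).
\]

We average this over $a$ modulo $b$. The map $a\mapsto\bar a^3$ has fibres of size $b^{o(1)}$, and $H\gcd(8Nh'l,b)\le b$ if $C_1$ is large. So the average is at most $HX^{o(1)}$. Therefore, the left side of \eqref{eq:correlation} is
\[
\ll XY\big(X^{-1/40+o(1)}+NX^{-1/20}\big),
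\]
which is again a contradiction.
\end{proof}

\end{document}
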